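\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
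\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\divisor}{div}

\title[Perturbations of linear systems]
{Perturbations of linear systems over excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14C20, 13F40}
\keywords{Semiample divisor, log canonical pair, base ideal, excellent scheme}

\begin{document}

\begin{abstract}
Given a log resolution of a sub-lc subpair, we construct a member of every large multiple of any linear system whose orders of vanishing exceed those forced by the base ideal by at most a fixed constant times the log discrepancy. This works on all excellent schemes of positive characteristic, and on schemes of finite type over a field, an excellent semilocal ring, or $\Z$. We obtain semiample perturbations with denominators of optimal order, and we determine exactly which $\Q$-divisors admit perturbations. We also show that semiample perturbation fails on an excellent Dedekind scheme of characteristic zero.
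\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a sub-lc subpair and let $D$ be a $\K$-Cartier $\K$-divisor, with $\K\in\{\Q,\R\}$. For $0<\epsilon<1$, call an effective divisor $D_\epsilon\sim_{\K}D$ an \emph{$\epsilon$-perturbation} of $D$ if
\begin{equation}\label{eq:perturbation}
(1-\epsilon)A_{X,\Delta}(E)\leq A_{X,\Delta+D_\epsilon}(E)\leq A_{X,\Delta}(E)
\end{equation}
for all prime divisors $E$ over $X$, that is, if $\ord_ED_\epsilon\leq\epsilon A_{X,\Delta}(E)$. Adding such a divisor to $\Delta$ changes neither the lc places nor the property of being sub-lc or sub-klt.

Tanaka showed that a semiample divisor can be absorbed into the boundary of a projective lc pair with a log resolution, provided that the ground field is $F$-finite and contains an infinite perfect field \cite[Theorem 1]{Tan17}. Lee removed the conditions on the field: on a projective sub-lc subpair with a projective log resolution, a semiample divisor has an $\epsilon$-perturbation for each $\epsilon$ \cite[Theorem 1.2]{Lee26}. Lee's proof needs a ground field, and it gives no bound on the denominators of $D_\epsilon$.

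\begin{question}\label{ques:main}
On which schemes, and for which divisors, do $\epsilon$-perturbations exist? How fast must their denominators grow as $\epsilon$ tends to zero?
\end{question}

Call a Noetherian scheme \emph{standard} if it is
\begin{enumerate}[(a)]
\item an excellent $\F_p$-scheme for some prime $p$, or
\item of finite type over a complete Noetherian local ring, or
\item of finite type over a subring of $\Q$.
\end{enumerate}
An excellent scheme $X$ is \emph{admissible} if its closed points lie in the image of a morphism $T\to X$, where $T$ is a finite disjoint union of standard schemes. Every excellent $\F_p$-scheme is admissible. So is every scheme of finite type over a field, over $\Z$, or over an excellent semilocal ring; in the last case, take the base change to the completion. Proper schemes over $p$-adically complete excellent rings are also admissible.

Our main result concerns an arbitrary linear system on such a scheme.

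\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a sub-lc subpair with a log resolution, where $X$ is admissible. Let $s_0,\ldots,s_N$ be sections of a line bundle $L$, not all zero, with base ideal $\fb$. Then there are constants $C$ and $m_0$ with the following property. For every integer $m\geq m_0$, there is a divisor $H_m\in|L^{\otimes m}|$ such that
\begin{equation}\label{eq:main-bound}
0\leq\ord_EH_m-m\ord_E\fb\leq C\cdot A_{X,\Delta}(E)
\end{equation}
for all prime divisors $E$ over $X$. Moreover, $H_m$ is defined by a form of degree $m$ in $s_0,\ldots,s_N$ with integer coefficients.
\end{theorem}

The constant $C$ does not depend on $m$. The scheme $X$ need not be proper over any base, the resolution need not be projective, and no resolution of $\fb$ is assumed. The case $\fb=\OO_X$ contains \cite[Theorem 1.2]{Lee26}.

\begin{corollary}\label{cor:semiample}
Let $(X,\Delta)$ be as in Theorem \ref{thm:main}. Every semiample $\K$-Cartier $\K$-divisor $D$ has an $\epsilon$-perturbation for each $0<\epsilon<1$. If $D$ is Cartier and base point free, then there is a constant $C$ such that, for all large $m$, some $H_m\in|mD|$ makes $\frac1mH_m$ a $\frac Cm$-perturbation of $D$.
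\end{corollary}

The order $1/m$ is optimal, and $C$ cannot be bounded in terms of the dimension and the characteristic; see Example \ref{ex:sharp}.

The divisor $H_m$ is cut out by the resultant of $\sum_is_ia^ib^{N-i}$ with a suitable binary form in $\Z[a,b]$ of degree $m$. A resultant can be factored through the roots of either form. One factorization reduces the control of multiplicities to a question about a single function. The other shows that only boundedly many factors matter for a given $E$. A local inequality, valid in every characteristic, then turns multiplicities on the strata of the resolution into log discrepancies.

Sums of members of bounded threshold, few of which pass through any one point, are due to Tanaka. Over the fields that he treats, this device already gives the order $1/m$ for base point free systems. The resultant plays the role of the Galois norm in \cite{Lee26}. For varieties of characteristic zero, \eqref{eq:main-bound} follows from Bertini's theorem on a resolution of $\fb$; compare \cite[\S9.2]{Laz04}. Over more general bases, there are Bertini theorems for ample divisors over a local ring \cite[\S2]{BMP23}, klt perturbations locally on the base in equal characteristic zero \cite[Corollary 10.3]{LM22}, and Bertini theorems after a transcendental base change \cite{Tan24}. Over finite fields, Ajit--Bertucci obtain hypersurfaces of multiplicity one with positive density, and they also treat semiample systems \cite{AB26}.

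Since Theorem \ref{thm:main} allows base points, it identifies all $\Q$-divisors that admit perturbations. Fix a log resolution $\pi\colon Y\to X$, write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, and let $\Delta_Y^{=1}$ be the sum of the components of coefficient one. For $y\in Y$, let $W_y$ be the smallest stratum of $\Delta_Y^{=1}$ through $y$, where $Y$ itself counts as a stratum. Put
\[
\mu_y(D)\coloneqq\inf_G\mult_y(\pi^*G|_{W_y}),
\qquad
v_E(\|D\|)\coloneqq\inf_G\ord_EG.
\]
Here $G$ runs through the effective divisors with $G\sim_{\Q}D$, and the multiplicity is $+\infty$ if $\pi^*G$ contains $W_y$.

\begin{theorem}\label{thm:criterion}
Let $(X,\Delta)$ be as in Theorem \ref{thm:main}, and let $D$ be a $\Q$-Cartier $\Q$-divisor. The following are equivalent.
\begin{enumerate}[(1)]
\item $D$ has an $\epsilon$-perturbation $D_\epsilon\sim_{\Q}D$ for each $0<\epsilon<1$.
\item $\mu_y(D)=0$ for every point $y\in Y$.
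\end{enumerate}
If $(X,\Delta)$ is sub-klt, then these conditions hold if and only if $v_E(\|D\|)=0$ for all prime divisors $E$ over $X$.
\end{theorem}

On a smooth projective variety over $\C$, the last condition says that $D$ is nef and abundant; see \cite{Rus09}. It does not suffice for lc pairs, by \cite[\S3.2]{Lee26}.

One might hope to replace admissible schemes by all excellent schemes. This is impossible, even for regular affine schemes of dimension one.

\begin{theorem}\label{thm:counterexample}
There are an excellent Dedekind domain $B$ containing $\Q$ and a base point free Cartier divisor $D$ on $X=\Spec B$ such that no effective divisor $G\sim_{\R}D$ makes $(X,G)$ lc.
\end{theorem}

We do not remove the assumption that $(X,\Delta)$ has a log resolution, although Remark \ref{rem:uniformization} weakens it to local uniformization. The assumption is automatic in dimension at most three \cite{CP19,CJS20}. Announcements of resolution in positive characteristic, reported in \cite{PS26}, are not used here.

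Section \ref{sec:preliminaries} contains the local inequality and a preparation of the base ideal by blow-ups of strata. The binary forms are constructed in Section \ref{subsec:resultants}. Theorems \ref{thm:main}, \ref{thm:criterion}, and \ref{thm:counterexample} are proved in Sections \ref{subsec:perturbations}, \ref{subsec:criterion}, and \ref{subsec:dedekind}, respectively.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}\label{subsec:notation}

All schemes are Noetherian and separated. In a \emph{subpair} $(X,\Delta)$, the scheme $X$ is normal, integral, and excellent with a dualizing complex, and $\Delta$ is an $\R$-divisor with $K_X+\Delta$ $\R$-Cartier. A \emph{prime divisor over $X$} is a prime divisor $E$ on a normal integral scheme that is birational and of finite type over $X$. Its valuation is $\ord_E$ and its log discrepancy is $A_{X,\Delta}(E)$. The subpair is \emph{sub-lc} if all log discrepancies are nonnegative, and \emph{sub-klt} if they are all positive. By a \emph{log resolution} we mean a proper birational morphism $\pi\colon Y\to X$ such that $Y$ is regular and $\Delta_Y\coloneqq\pi^*(K_X+\Delta)-K_Y$ has simple normal crossing (SNC) support.

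A $\K$-divisor $D$ is \emph{semiample} if $D\sim_{\K}\sum_jb_jL_j$ with $b_j\in\K_{>0}$ and with each $\OO_X(L_j)$ a globally generated line bundle. The \emph{base ideal} of sections $s_0,\ldots,s_N$ of $L$ is the ideal they generate in local trivializations of $L$.

The \emph{strata} of a reduced SNC divisor $S$ on a regular integral scheme $Y$ are $Y$ and the irreducible components of the intersections of components of $S$. We use three standard facts; see \cite[Chapter 2]{Kol13}.
\begin{itemize}
\item The pair $(Y,S)$ is lc, and $A_{Y,0}(E)$ is a positive integer.
\item The blow-up of a regular center of codimension $c$ has discrepancy $c-1$.
\item If $R\to R'$ is an essentially smooth local homomorphism of excellent regular local rings, then each divisor over $\Spec R$ lies under a divisor over $\Spec R'$ with the same orders on $R$ and the same log discrepancy.
\end{itemize}
For $Y=\Spec R$ and $v=\ord_E$, we abbreviate $A_{Y,0}(E)$ to $A_R(v)$.

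Noetherian induction is used in the following form. If a dense open subset of $\overline{\{t\}}$ is given for every point $t$ of a scheme, then finitely many of these subsets cover the scheme.

\subsection{Multiplicities and log discrepancies}\label{subsec:multiplicities}

For a section $f$ of a line bundle on a scheme $T$ and a point $t\in T$, put $\mult_tf\coloneqq\sup\{n\mid f\in\fm_t^n\}$. Multiplicity cannot decrease under pullback, and it is unchanged under essentially \'etale pullback. On a regular scheme it is additive, so it extends to effective $\Q$-divisors. On a regular scheme it also cannot increase under generization. This is the Zariski--Nagata theorem: $\fp^{(n)}\subseteq\fm^n$ for every prime $\fp$ of a regular local ring $(R,\fm)$ \cite[(38.3)]{Nag62}.

\begin{lemma}\label{lem:generic}
Let $f$ be a nonzero section of a line bundle on a regular integral excellent scheme $T$. For each $t\in T$, the multiplicity of $f$ equals $\mult_tf$ on a dense open subset of $\overline{\{t\}}$. In particular, the multiplicities of $f$ are bounded.
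\end{lemma}

\begin{proof}
Let $n=\mult_tf$, and let $I$ be the ideal of $Z=\overline{\{t\}}$. After shrinking $T$ around $t$, the scheme $Z$ is regular, $f$ is a function in $I^n$, and its image in the vector bundle $I^n/I^{n+1}$ on $Z$ vanishes nowhere. At each point of $Z$, the ideal $I$ is generated by part of a regular system of parameters, so $f$ has multiplicity $n$ there. Boundedness follows by Noetherian induction.
\end{proof}

For complex varieties, the next inequality follows from inversion of adjunction and the fact that divisors of multiplicity at most one are lc. We give a direct proof that also applies in mixed characteristic.

\begin{lemma}\label{lem:local}
Let $R$ be an excellent regular local ring, and let $x_1,\ldots,x_r$ be part of a regular system of parameters. Suppose that the image of $f\in R$ in $R/(x_1,\ldots,x_r)$ has multiplicity $\nu<\infty$. If $v=\ord_E$ for a prime divisor $E$ over $\Spec R$, then
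\begin{equation}\label{eq:local}
v(f)\leq\nu\Bigl(A_R(v)-\sum_{i=1}^rv(x_i)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The expression in parentheses is nonnegative. Localize at the center of $v$ and discard the $x_i$ that become units. By the Zariski--Nagata theorem, this does not increase $\nu$. Thus, we may assume that $v$ is centered at the maximal ideal $\fm$. Put $d=\dim R$ and $\kappa=R/\fm$.

If $r=d$, then $f$ is a unit. If $r<d$, pass to $R[\tau]_{\fm R[\tau]}$ and the Gauss extension of $v$, so that $\kappa$ is infinite. The initial form of $f$ modulo $(x_1,\ldots,x_r)$ is then nonzero at some $\kappa$-rational point. Hence there is a regular system of parameters $x_1,\ldots,x_{d-1},t$, extending $x_1,\ldots,x_r$, such that
\begin{equation}\label{eq:curve}
f\equiv ut^\nu\pmod{(x_1,\ldots,x_{d-1})},\qquad u\in R^\times.
\end{equation}
It therefore suffices to treat the case $r=d-1$. We do so for arbitrary residue fields, by induction on the positive integer $A_R(v)$.

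If $d=1$, then $R$ is the valuation ring of $v$, so $A_R(v)=1$ and $v(f)=\nu$.

Suppose that $d\geq3$. Number the $x_i$ so that $v(x_1)$ is minimal. Blow up $(x_1,\ldots,x_{d-1})$, and let $R'$ be the local ring at the center of $v$. Then $A_{R'}(v)=A_R(v)-(d-2)v(x_1)<A_R(v)$. The ring $R'/(x_1,t)$ is a localization of the polynomial ring $\kappa[x_2/x_1,\ldots,x_{d-1}/x_1]$. So $R'$ has a regular system of parameters $x'_1,\ldots,x'_{d'-1},t$ in which the $x'_j$ include $x_1$ and all nonunits among the $x_i/x_1$. We have $f\equiv ut^\nu$ modulo $x_1R'$, and
\[
A_R(v)-\sum_iv(x_i)
=A_{R'}(v)-v(x_1)-\sum_{i\geq2}v(x_i/x_1)
\geq A_{R'}(v)-\sum_jv(x'_j).
\]
The induction hypothesis for $R'$ gives \eqref{eq:local}.

Finally, suppose that $d=2$, and write $x=x_1$. Blow up $\fm$, and let $R'$ be the local ring at the center of $v$. Then $A_{R'}(v)=A_R(v)-\min\{v(x),v(t)\}$.

If $v(x)>v(t)$, then $x/t,t$ are regular parameters of $R'$, the congruence \eqref{eq:curve} holds modulo $x/t$, and $A_{R'}(v)-v(x/t)=A_R(v)-v(x)$. We conclude by induction.

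If $v(x)\leq v(t)$, write $f=x^\mu f'$, where $\mu=\mult_\fm f\leq\nu$. Modulo $x$, the element $f'$ is a nonzero polynomial in $t/x$ over $\kappa$ of degree at most $\mu$. Thus, its multiplicity in $R'/(x)$ is at most $\mu$. It follows that
\[
v(f')\leq\mu\bigl(A_{R'}(v)-v(x)\bigr),
\]
by induction if $\dim R'=2$, and because $f'$ is a unit if $\dim R'=1$. Therefore, $v(f)\leq\mu A_{R'}(v)\leq\nu(A_R(v)-v(x))$.
\end{proof}

\subsection{Blow-ups of strata}\label{subsec:strata}

Lemma \ref{lem:local} says nothing about a section that vanishes on a stratum. Blow-ups of strata remove this difficulty without resolving the base ideal. Over a field, the next lemma is the main result of \cite{Kol19}. The proof below combines monomial expansions, as in \cite{CP19}, with a variant of Goward's algorithm \cite{Gow05}.

\begin{lemma}\label{lem:strata}
Let $S$ be a reduced SNC divisor on a regular integral excellent scheme $Y$, and let $\fb$ be a nonzero coherent ideal. There is a composition $\sigma\colon Y'\to Y$ of blow-ups of strata such that $S'\coloneqq\sigma^{-1}(S)_{\mathrm{red}}$ is SNC, $K_{Y'}+S'=\sigma^*(K_Y+S)$, and
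\[
\fb\OO_{Y'}=\fb'\cdot\OO_{Y'}(-F),
\]
where $F\geq0$ is supported on $S'$ and $V(\fb')$ contains no stratum of $S'$.
\end{lemma}

\begin{proof}
Write $S=\sum_iS_i$. In this proof the regular divisors $S_i$ may be disconnected, so that each blow-up adds one index.

Let $\eta$ be the generic point of a stratum. The equations $x_1,\ldots,x_r$ of the $S_i$ through $\eta$ generate the maximal ideal $\fm$ of $\OO_{Y,\eta}$. Every nonzero $f\in\OO_{Y,\eta}$ is a finite sum of unit multiples of distinct monomials $x^\alpha$. Indeed, choose elements $u_\alpha$, each zero or a unit, with $f\equiv\sum_{|\alpha|<n}u_\alpha x^\alpha$ modulo $\fm^n$ for all $n$. Let $\mathcal A$ be the finite set of minimal exponents with $u_\alpha\neq0$, and put $I=(x^\alpha\mid\alpha\in\mathcal A)$. Then
\[
f-\sum_{\alpha\in\mathcal A}u_\alpha x^\alpha\in\bigcap_n(\fm I+\fm^n)=\fm I,
\]
and this difference can be absorbed into the units. Expand in this way finitely many nonzero generators of $\fb_\eta$, for every $\eta$. The exponents that occur define finitely many divisors supported on $S$.

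We claim that, after blow-ups of intersections $S_i\cap S_j$, the pullbacks of any two of these divisors are comparable near each point. Comparability persists under pullback, so it suffices to treat one difference $\sum_ig_iS_i$. Call $\{i,j\}$ \emph{bad}, of weight $|g_i|+|g_j|$, if $g_ig_j<0$ and $S_i\cap S_j\neq\varnothing$. Take a bad pair of maximal weight, with $|g_i|\geq|g_j|$, and blow up $S_i\cap S_j$. This separates $S_i$ from $S_j$, and the new divisor has coefficient $g_i+g_j$. If the new divisor forms a bad pair with $S_l$, then $\{i,l\}$ was bad, and the new weight $|g_i|-|g_j|+|g_l|$ is smaller than the maximum. So the number of bad pairs of that maximal weight drops, and the process ends with no bad pairs. This proves the claim. Each blow-up is crepant for the reduced boundary, keeps it SNC, and maps strata onto strata.

Let $\eta'$ be the generic point of a stratum of $S'$, and put $\eta=\sigma(\eta')$. By induction on the number of blow-ups, $\eta'$ lies in a chart
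\[
\Spec\OO_{Y,\eta}[y_1,\ldots,y_r]/(x_1-y^{a_1},\ldots,x_r-y^{a_r}),
\]
where $a_1,\ldots,a_r\in\Z_{\geq0}^r$ form a basis of $\Z^r$ and $S'$ is given by $y_1\cdots y_r=0$. After renumbering, $\eta'$ is the generic point of $V(y_1,\ldots,y_n)=\Spec\kappa(\eta)[y_{n+1},\ldots,y_r]$.

Distinct monomials in $x$ become distinct monomials in $y$. By the claim, the parts involving $y_1,\ldots,y_n$ of the monomials in our expansions are totally ordered by divisibility. Divide a generator of $\fb_\eta$ by the smallest such part occurring in it. The quotient restricts to a nonzero polynomial in $y_{n+1},\ldots,y_r$, so it is a unit at $\eta'$. Hence, $\fb\OO_{Y',\eta'}$ is generated by one monomial in $y_1,\ldots,y_n$. We may therefore take for $F$ the divisor whose coefficient along each component of $S'$ is the order of $\fb$ there.
\end{proof}

\section{Main results and proofs}\label{sec:results}

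\subsection{Resultants of bounded multiplicity}\label{subsec:resultants}

To sections $s_0,\ldots,s_N$ of a line bundle $L$, with $N\geq1$, we attach the binary form $s\coloneqq\sum_is_ia^ib^{N-i}$. If $P(a,b)$ is a binary form of degree $m$, then the resultant $\Res(P,s)$ is homogeneous of degree $m$ in the $s_i$, so it is a section of $L^{\otimes m}$. The resultant is multiplicative in each argument. Over a field, it vanishes exactly when the two forms have a common geometric zero in $\PP^1$. Moreover,
\[
\Res(P,a-\rho b)=\pm P(\rho,1),\qquad\Res(P,b)=\pm P(1,0).
\]

Call a binary form $P\in\Z[a,b]$ \emph{$e$-bounded} if, over every algebraically closed field, it is nonzero and its zeros have multiplicity at most $e$. The definition of a standard scheme enters through the following lemma.

\begin{lemma}\label{lem:function}
Let $U=\Spec B$ be an integral standard scheme, and let $\rho\in B$ be transcendental over the prime field of $K\coloneqq\Frac B$. There are a dense open subset $U'\subseteq U$ and an integer $q\geq1$ such that
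\[
\mult_uP(\rho,1)\leq qe
\]
for all $u\in U'$, all $e\geq1$, and all $e$-bounded forms $P$.
\end{lemma}

\begin{proof}
We may assume that $B$ is regular. Note that $P(\rho,1)\neq0$.

Suppose first that $K$ has characteristic $p>0$. If $\rho\in K^{p^n}$ for all $n$, then by normality $P(\rho,1)$ is a nonzero $p^n$-th power in $B$ for all $n$. Its multiplicities are then zero. Otherwise, write $\rho=\theta^q$, where $q$ is a power of $p$ and $\theta\in B\setminus K^p$. The ring $B'=B[\tau]/(\tau^p-\theta)$ is a domain, finite over $B$. By excellence, we may shrink $U$ so that $B'$ is regular.

Let $f\in\F_p[a]$ be irreducible, with $f(\theta)\in\fm_u$. We claim that $f(\theta)\notin\fm_u^2$. Let $\mathfrak n$ be the maximal ideal of the local ring of $\Spec B[\tau]$ at the point of $\Spec B'$ over $u$. We have
\[
f(\tau)^p-f(\theta)=f(\tau^p)-f(\theta)=(\tau^p-\theta)g,
\qquad g\equiv f'(\theta)\pmod{\tau^p-\theta}.
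\]
Thus, $f(\tau)\in\mathfrak n$, and $g\notin\mathfrak n$ because $f$ is separable. If $f(\theta)\in\fm_u^2$, then $\tau^p-\theta\in\mathfrak n^2$, which contradicts the regularity of $B'$. This proves the claim. At most one irreducible factor of $P(a,1)$ over $\F_p$ vanishes at $\theta(u)$, and its exponent is at most $e$. Since $P(\rho,1)=P(\theta,1)^q$, the lemma follows in this case.

Suppose next that $K$ has characteristic zero and $U$ is of type (b). After shrinking $U$, we have $\Q\subseteq B$. Apply Cohen's structure theorem to the image in $B$ of the complete local ring. It shows that $B$ is of finite type over a subring $\Lambda[[x_1,\ldots,x_d]]$, where $\Lambda$ is a field or a Cohen ring. The field $k_0=\Frac\Lambda$ lies in $B$. If $\rho$ is algebraic over $k_0$, then $k_0[\rho]$ is a field, and $P(\rho,1)$ is a unit. So assume that $\rho$ is transcendental over $k_0$.

Write $K$ as a finite extension of a purely transcendental extension
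\[
K_0=\Frac(\Lambda[[x_1,\ldots,x_d]])(x_{d+1},\ldots,x_n)\subseteq k_0((x_1))\cdots((x_n)).
\]
The displayed inclusion shows that the common kernel of the derivations $\partial/\partial x_i$ on $K_0$ is $k_0$. These derivations extend to $K$. If they all killed $\rho$, they would kill the coefficients of its minimal polynomial over $K_0$, and $\rho$ would be algebraic over $k_0$. Hence one of them, say $\partial$, has $\partial\rho\neq0$. Shrink $U$ so that $\partial B\subseteq B$ and $\partial\rho$ is a unit. If $f\in\Q[a]$ is irreducible and $f(\rho)\in\fm_u$, then $\partial(f(\rho))=f'(\rho)\partial\rho\notin\fm_u$, so $f(\rho)\notin\fm_u^2$. We conclude as before, with $q=1$.

Finally, suppose that $K$ has characteristic zero and $U$ is of finite type over a ring $\Lambda\subseteq\Q$. After shrinking $U$, the dominant morphism $\rho\colon U\to\A^1_\Lambda$ is smooth. Let $k$ be the prime field of $\kappa(u)$. As $U_k\to\A^1_k$ is smooth, the restriction of $P(\rho,1)$ to $U_k$ has multiplicity at most $e$ at $u$. So $q=1$ works again.
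\end{proof}

Functions algebraic over the prime field are handled by the choice of $P$. For this we use that finite $\Z$-algebras have finite Picard groups, in the same way as in \cite{GLL15}.

\begin{proposition}\label{prop:forms}
Let $T$ be a finite disjoint union of standard schemes, and let $s_0,\ldots,s_N$ generate a line bundle on $T$. There is a constant $C_0$ such that, for every large $m$, some $C_0$-bounded form $P_m\in\Z[a,b]$ of degree $m$ satisfies
\[
\mult_t\Res(P_m,s)\leq C_0\qquad\text{for all }t\in T.
\]
\end{proposition}

\begin{proof}
For $t\in T$, the form $s$ is nonzero over $\kappa(t)$, and it splits into linear factors over a finite extension. Choose an integral affine scheme $U$, dominant and of finite type over $\overline{\{t\}}$, with this extension as its function field. After shrinking $U$, we may assume that $U$ is regular, that the line bundle is trivial on $U$, and that
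\[
s=c\,b^{N-n}\prod_{i=1}^n(a-\rho_ib),\qquad c\in\OO(U)^\times,\quad\rho_i\in\OO(U).
\]
Call a root $\rho_i$ \emph{algebraic} if it is algebraic over the prime field of the function field of $U$. We may also assume that Lemma \ref{lem:function} holds on all of $U$ for every other root. By Chevalley's theorem and Noetherian induction, the images of finitely many such $U$ cover $T$. On each of them,
\begin{equation}\label{eq:factor}
\Res(P,s)=(\text{unit})\cdot P(1,0)^{N-n}\prod_{i=1}^nP(\rho_i,1).
\end{equation}
Since pullback does not decrease multiplicity, it suffices to bound the multiplicities of the factors in \eqref{eq:factor}.

Choose a primitive form $Q_0\in\Z[a,b]$, divisible by $b$, with $Q_0(\rho,1)=0$ for each of the finitely many algebraic roots $\rho$. The subscheme $V(Q_0)\subset\PP^1_\Z$ is finite over $\Z$, so its Picard group is finite. Take a positive multiple $e$ of $\deg Q_0$ such that $\OO(e)$ is trivial on $V(Q_0)$. Since $H^1(\PP^1_\Z,\OO(e-\deg Q_0))=0$, a trivializing section lifts to a form $Q_1$ of degree $e$. Replace $Q_0$ by its power of degree $e$. The forms $Q_0$ and $Q_1$ have no common zero in $\PP^1_\Z$. In particular, $Q_1(1,0)$ is a unit, and so is $Q_1(\rho,1)$ for each algebraic root $\rho$.

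Fix $l>e$ with $l\equiv1\pmod e$. By the Chinese remainder theorem, there is a form $\Phi\in\Z[a,b]$ of degree $l$, monic in $a$, that is irreducible modulo $2$ and modulo each prime occurring as the characteristic of some $U$. It is then irreducible over $\Q$ as well. The algebraic roots have degree at most $e$ over the prime field, so $\Phi(\rho,1)\neq0$ for each of them.

Every large $m$ can be written as $m=jl+ke$ with $0\leq j<e$ and $k\geq2$. Put
\[
P_m\coloneqq\Phi^j\bigl(Q_0^k+Q_0Q_1^{k-1}+Q_1^k\bigr).
\]
The polynomial $f=x^k+x+1$ satisfies $kf-xf'=(k-1)x+k$, which is nonzero over every field. So the roots $\lambda$ of $f$ have multiplicity at most two. Over an algebraically closed field, the forms $Q_0-\lambda Q_1$ are nonzero and pairwise coprime. Hence, $P_m$ is $(el+2e)$-bounded.

For a root that is not algebraic, Lemma \ref{lem:function} now bounds the multiplicities of $P_m(\rho,1)$ independently of $m$. For an algebraic root, $P_m(\rho,1)$ is a unit times $\Phi(\rho,1)^j$ with $j<e$, and Lemma \ref{lem:generic} gives such a bound. Finally, $P_m(1,0)$ is a unit.
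\end{proof}

\subsection{Linear systems and semiample perturbations}\label{subsec:perturbations}

We apply Proposition \ref{prop:forms} on covers of the strata where the base ideal becomes principal. For each valuation, we then isolate a factor of $P_m$ of bounded degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By repeating a section, we may assume that $N\geq1$. We will take $H_m\coloneqq\divisor\Res(P_m,s)$ for suitable forms $P_m\in\Z[a,b]$ of degree $m$. The lower bound in \eqref{eq:main-bound} is then automatic.

\smallskip
\emph{Step 1: preparation of the base ideal.}
Let $\pi\colon Y\to X$ be a log resolution, and let $S$ be the reduced support of $\Delta_Y$. Since $\Delta_Y\leq S$, we have
\begin{equation}\label{eq:compare}
A_{Y,S}(E)\leq A_{X,\Delta}(E)\qquad\text{for all }E.
\end{equation}
The blow-ups of Lemma \ref{lem:strata} preserve \eqref{eq:compare}. So we may assume that $\fb\OO_Y=\fb'\cdot\OO_Y(-F)$, where $V(\fb')$ contains no stratum of $S$. The $s_i$ define sections $s'_i$ of $\pi^*L(-F)$ with base ideal $\fb'$. By homogeneity of the resultant, it suffices to find $C$ and $P_m$ such that
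\begin{equation}\label{eq:goal}
\ord_E\Res(P_m,s')\leq m\ord_E\fb'+C\cdot A_{Y,S}(E)
\qquad\text{for all }E,
\end{equation}
with $\Res(P_m,s')\neq0$.

\smallskip
\emph{Step 2: choice of the forms.}
Let $W$ be a stratum. We claim that $W$ is covered by the images of finitely many regular integral affine schemes $V$, of finite type over $W$, on each of which $\fb'\OO_V$ is generated by one nonzero element $g_V$.

For the generic point of $W$, an affine open subset of $W\setminus V(\fb')$ will do. For any other point $w$, blow up $\overline{\{w\}}$ in $W$. Over $w$ there is a point whose local ring is the discrete valuation ring of $\mult_w$, and $\fb'$ generates a nonzero principal ideal there. Let $V$ be a small regular affine neighborhood of that point. Its image contains a dense open subset of $\overline{\{w\}}$, and Noetherian induction proves the claim.

Fix such a cover of every stratum, including $Y$. By Lemma \ref{lem:generic}, the multiplicities of all the $g_V$ are at most some constant $C_1$. Let $T\to X$ be as in the definition of admissibility. Apply Proposition \ref{prop:forms} to $\coprod_VV\times_XT$ and the generating sections $s'_i/g_V$. A point of $V$ over a closed point of $X$ lifts to $V\times_XT$. We therefore obtain $C_0$-bounded forms $P_m$, for all $m\geq m_0$, such that
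\begin{equation}\label{eq:on-covers}
\mult_z\Res(P_m,s'/g_V)\leq C_0
\quad\text{for all }z\in V\text{ over closed points of }X.
\end{equation}
In particular, $\Res(P_m,s')\neq0$. We prove \eqref{eq:goal} with $C\coloneqq NC_0C_1+C_0$.

\smallskip
\emph{Step 3: the estimate.}
Fix $m$ and $E$, and choose a closed point $y$ in the center of $E$ on $Y$. The reduction of $P_m$ at $y$ has coefficients in the prime field, so its zeros are separable over $\kappa(y)$. Group these zeros by their position in $\PP^1$. Hensel's lemma in the strict henselization gives an essentially \'etale local extension $\OO_{Y,y}\to R$ and a factorization
\[
P_m=\prod_\lambda P_{m,\lambda}\quad\text{in }R[a,b]
\]
into forms of positive degree at most $C_0$, whose reductions are nonzero and pairwise coprime. The resultant of two distinct factors is a unit in $R$. Hence the factors remain pairwise coprime over every field to which $R$ maps.

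Let $v$ be the valuation of a divisor over $\Spec R$ that lies above $E$. Trivialize the line bundle at $y$, and choose $\beta\in\{s'_0,\ldots,s'_N\}$ with $v(\beta)=v(\fb')$. Over the residue field of $v$, the form $s'/\beta$ is nonzero of degree $N$. So it shares a zero with at most $N$ of the factors $P_{m,\lambda}$. Let $P'$ be the product of these factors; then $\deg P'\leq NC_0$. For each remaining factor, $\Res(P_{m,\lambda},s'/\beta)$ has value zero. Consequently,
\begin{equation}\label{eq:split}
v(\Res(P_m,s'))=(m-\deg P')\,v(\fb')+v(\Res(P',s')).
\end{equation}

Let $W$ be the smallest stratum through $y$, and take a point $z\in V$ over $y$ in the chosen cover of $W$. Since $\pi$ is proper, $z$ lies over a closed point of $X$. Choose a point $z'$ of $V\times_Y\Spec R$ lying over $z$ and over the closed point of $\Spec R$. Its local ring is essentially \'etale over $\OO_{V,z}$. In this ring,
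\[
\Res(P',s')=g_V^{\deg P'}\Res(P',s'/g_V),
\]
and the last factor divides $\Res(P_m,s'/g_V)$. By \eqref{eq:on-covers}, the multiplicity of $\Res(P',s')$ at $z'$ is at most $NC_0C_1+C_0=C$. Hence, the restriction of $\Res(P',s')$ to $W\times_Y\Spec R$ has multiplicity at most $C$ at the closed point.

Lemma \ref{lem:local}, applied to the equations of the components of $S$ through $y$, gives $v(\Res(P',s'))\leq C\cdot A_{Y,S}(E)$. Together with \eqref{eq:split}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semiample}]
A globally generated line bundle on $X$ is generated by finitely many sections. The second assertion is therefore Theorem \ref{thm:main} with $\fb=\OO_X$. In general, write $D\sim_{\K}\sum_jb_jL_j$ with $b_j\in\K_{>0}$ and $L_j$ base point free. Let $C_j$ and $H_{j,m}$ be given by Theorem \ref{thm:main} for $L_j$. Then $\frac1m\sum_jb_jH_{j,m}$ is an $\epsilon$-perturbation of $D$ for every large $m$ with $m\epsilon\geq\sum_jb_jC_j$.
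\end{proof}

For a general base ideal, \eqref{eq:main-bound} says that single divisors approximate the log canonical threshold of $\fb$ with respect to $(X,\Delta)$ at the same rate:
\[
\lct(\fb)^{-1}\leq\lct\bigl(\tfrac1mH_m\bigr)^{-1}\leq\lct(\fb)^{-1}+\tfrac Cm.
\]

\begin{remark}\label{rem:uniformization}
In Theorem \ref{thm:main} and Corollary \ref{cor:semiample}, it suffices to assume local uniformization. By this we mean that every valuation of the function field with a center on $X$ has a center on a regular birational model $Y$, of finite type over $X$, on which $\Delta_Y$ has SNC support. Finitely many such models suffice, because the Riemann--Zariski space is quasi-compact. Perform Step 1 on each of them, and Step 2 on all of them together. In Step 3, compose $\ord_E$ with a valuation of its residue field so that the composite is centered at a closed point of $X$. Take for $y$ the center of the composite on one of the models.
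\end{remark}

\begin{example}\label{ex:sharp}
Suppose that $\Delta\geq0$ and that the Cartier divisor $D$ is not torsion. Every $H\in|mD|$ has a component $E$, and $A_{X,\Delta}(E)\leq1$. So $\frac1mH$ is not an $\epsilon$-perturbation for any $\epsilon<\frac1m$.

The constant can be arbitrarily large, even for SNC surface pairs over a fixed field. Over $\overline{\F}_p$, let $X=\PP^1\times\PP^1$, let $q$ be a power of $p$, and let $\Delta$ be the graph of $x\mapsto x^q$. Let $D$ be a fiber of the second projection. Each $H\in|mD|$ contains such a fiber, which meets $\Delta$ at one point with multiplicity $q$. Blowing up the intersection of the two curves $q$ times gives a divisor $E$ with $A_{X,\Delta}(E)=1$ and $\ord_EH\geq q$. Thus, $C\geq q$.
\end{example}

\subsection{Divisors that admit perturbations}\label{subsec:criterion}

Condition (2) of Theorem \ref{thm:criterion} provides a good representative at each point separately. Theorem \ref{thm:main} combines finitely many of these into one divisor.

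\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $S=\Delta_Y^{=1}$, and let $\overline S$ be the reduced support of $\Delta_Y$. Choose $0<c\leq1$ with $\Delta_Y\leq cS+(1-c)\overline S$. Since $(Y,\overline S)$ is lc,
\begin{equation}\label{eq:boundary-part}
c\cdot A_{Y,S}(E)\leq A_{X,\Delta}(E)\qquad\text{for all }E.
\end{equation}

Assume (2), and fix $\epsilon$. For each $y\in Y$, there is an effective $G\sim_{\Q}D$ with
\begin{equation}\label{eq:small}
\mult_y(\pi^*G|_{W_y})\leq c\epsilon/2.
\end{equation}
By Lemma \ref{lem:generic}, the same $G$ works on a dense open subset of $\overline{\{y\}}$. Noetherian induction gives $G_0,\ldots,G_N$ such that, at every point of $Y$, one of them satisfies \eqref{eq:small}. Choose $q>0$ such that $qD$ is Cartier and each $qG_i$ is the divisor of a section $s_i$ of $\OO_X(qD)$. Let $\fb$ be the base ideal of these sections. Apply Lemma \ref{lem:local} at the generic point of the center of $E$ on $Y$, and then use \eqref{eq:boundary-part}. This gives
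\[
\tfrac1q\ord_E\fb=\min_i\ord_EG_i\leq\tfrac{c\epsilon}2A_{Y,S}(E)\leq\tfrac\epsilon2A_{X,\Delta}(E).
\]
Take $C$ and $H_m$ from Theorem \ref{thm:main}. For large $m$ we have $C/(mq)\leq\epsilon/2$, and then $\frac1{mq}H_m$ is an $\epsilon$-perturbation of $D$.

Conversely, assume (1), and fix $y\in Y$. We may assume that $y$ is not the generic point. Choose regular parameters $x_1,\ldots,x_r,t_1,\ldots,t_n$ at $y$ such that
\[
\Delta_Y=\sum_i\divisor(x_i)+\sum_jd_j\divisor(t_j),\qquad d_j<1,
\]
near $y$. If $n=0$, then $y$ is the generic point of the center of an lc place. So $\pi^*D_\epsilon$ avoids $y$, and $\mu_y(D)=0$.

Suppose that $n\geq1$, and let $l\geq1$. Blow up the closed point of $\Spec\OO_{Y,y}$. Then blow up, $l-1$ times, the intersection of the newest exceptional divisor with the strict transform of $W_y$. The last divisor $E_l$ has order $l$ on each $x_i$ and order one on each $t_j$. Its log discrepancy $A_{X,\Delta}(E_l)=\sum_j(1-d_j)$ does not depend on $l$. Let $f$ be a local equation of an integral multiple $q\pi^*D_\epsilon$. Then
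\[
\min\{l,\mult_y(f|_{W_y})\}\leq\ord_{E_l}f\leq q\epsilon\sum_j(1-d_j).
\]
Letting $l$ tend to infinity gives $\mu_y(D)\leq\epsilon\sum_j(1-d_j)$. As $\epsilon$ is arbitrary, (2) follows.

Finally, (1) gives $v_E(\|D\|)\leq\epsilon A_{X,\Delta}(E)$ for all $\epsilon$, so $v_E(\|D\|)=0$. If $(X,\Delta)$ is sub-klt, then $W_y=Y$ for all $y$. For nongeneric $y$, the function $\mult_y$ is the valuation of a prime divisor over $X$. So the vanishing of all $v_E(\|D\|)$ implies (2).
\end{proof}

\subsection{A Dedekind scheme without perturbations}\label{subsec:dedekind}

We force so much ramification at each prime that a fixed divisor class cannot be represented with small coefficients. The example is in the spirit of Claborn's Dedekind domains with prescribed relations among prime ideals \cite{Cla68}.

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
Let $B_0=\Q[x,y]/(y^2-x^3+2)$, with fraction field $K_0$ and maximal ideals $\fp_1,\fp_2,\ldots$. The group $\Pic B_0$ is the group of rational points of the elliptic curve $y^2=x^3-2$. The point $D_0=(3,5)$ has infinite order by the Nagell--Lutz theorem, since its double has $x$-coordinate $129/100$. Choose a homomorphism $\delta\colon\Pic B_0\to\Q$ with $\delta(D_0)=1$, and extend it linearly to $\R$-divisors. Choose positive integers $e_n$ with
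\begin{equation}\label{eq:sum}
\sum_{n\geq1}\frac{|\delta(\fp_n)|}{e_n}<1.
\end{equation}

We construct finite extensions $K_n/K_{n-1}$ inductively, and write $B_n$ for the integral closure of $B_0$ in $K_n$. The residue fields of $B_{n-1}$ at maximal ideals are number fields, so they have irreducible polynomials of every degree. By the Chinese remainder theorem, there is a monic polynomial of degree $e_n$ over $B_{n-1}$ that is
\begin{itemize}
\item Eisenstein at every prime over $\fp_n$, and
\item irreducible modulo every prime over $\fp_1,\ldots,\fp_{n-1}$.
\end{itemize}
Let $K_n$ be generated by one of its roots. Each prime $\fq$ of $B_n$ over $\fp_n$ has ramification index at least $e_n$ over $B_0$, and $\fq B_l$ is prime for all $l\geq n$.

Put $B=\bigcup_nB_n$. This is a normal domain of dimension one, and its nonzero primes are the finitely generated ideals $\fq B$, with $\fq$ as above. By Cohen's theorem, $B$ is Noetherian. It is thus a Dedekind domain of characteristic zero, so it is excellent and has a dualizing complex. Let $D$ be the pullback of $D_0$ to $X=\Spec B$. It is base point free because $X$ is affine.

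Suppose that $G=D+\sum_jc_j\divisor(u_j)$ is effective and that $(X,G)$ is lc. Then the coefficients of $G$ lie in $[0,1]$. Choose $l$ such that all $u_j$ lie in $K_l$ and all components of $G$ lie over $\fp_1,\ldots,\fp_l$. The same expression defines a divisor $G_l$ on $\Spec B_l$ whose pullback is $G$. The primes of $B_l$ over $\fp_1,\ldots,\fp_l$ remain prime in $B$, so $G_l$ has the same coefficients as $G$.

Put $d=[K_l:K_0]$, and let $G_0$ be the pushforward of $G_l$ to $\Spec B_0$. Taking norms gives $G_0\sim_{\R}dD_0$. For $n\leq l$, the residue degrees of the primes of $B_l$ over $\fp_n$ add up to at most $d/e_n$. So the coefficient of $\fp_n$ in $G_0$ lies in $[0,d/e_n]$. By \eqref{eq:sum},
\[
d=\delta(G_0)\leq d\sum_{n\leq l}\frac{|\delta(\fp_n)|}{e_n}<d,
\]
a contradiction.
\end{proof}

\end{document}
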